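# A short proof of global well-posedness for the defocusing cubic NLS with data in a critical Sobolev space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodson proved that the defocusing cubic Schrödinger equation on $\mathbb R^3$ is globally well-posed for data in the critical space $\dot W^{11/7,7/6}$. We give a short proof that covers the larger critical space $\dot W^{1,3/2}$. It uses no bilinear estimates and no Littlewood–Paley decomposition. We cut the gradients of the data and of the early nonlinearity at a suitable height. The large parts generate a bounded free wave, the small parts lie in $L^2$, and energy conservation controls the difference between $\nabla u$ and that wave.

## 1. Introduction

We consider
$$
iu_t+\Delta u=|u|^2u,\qquad u(0)=u_0,\qquad x\in\mathbb R^3. \tag{1}
$$
For $1<p\le 2$ and $s=\frac3p-1$, let $\dot W^{s,p}$ be the space of $f\in L^3$ with $|\nabla|^sf\in L^p$. Its norm $\||\nabla|^sf\|_{L^p}$ is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ of (1). By Sobolev embedding,
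$$
\dot W^{11/7,7/6}\hookrightarrow \dot W^{1,3/2}\hookrightarrow \dot H^{1/2}\hookrightarrow L^3. \tag{2}
$$
We write $S(t)=e^{it\Delta}$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\mathbb R^3)}$. Constants implied by $\lesssim$ are absolute.

### Known results

Equation (1) is locally well-posed in $\dot H^{1/2}$ (Cazenave–Weissler [4]). Solutions that stay bounded in $\dot H^{1/2}$ are global and scatter (Kenig–Merle [9]). Dodson [6] proved global well-posedness for all data in $\dot W^{11/7,7/6}$, with no such assumption.

Global well-posedness and scattering have since been proved for:

- radial data in $\dot B^2_{1,1}$ (Dodson [7], building on [6]);
- data in $\dot H^{1/2}\cap\dot W^{s,1}$ with $\frac{12}{13}<s\le1$ (Shen–Wu [11]);
- data in $H^s$ with $s>\frac12$ (Su–Zhao [13]).

None of these classes contains $\dot W^{11/7,7/6}$. The proofs in [6], [11] and [13] all rest on frequency decompositions and bilinear estimates. I know of no earlier proof of Dodson's theorem other than the original one.

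### What is new

**Theorem.** *Let $u_0\in\dot W^{1,3/2}(\mathbb R^3)$. Then (1) has a unique global solution*
$$u\in C(\mathbb R;\dot H^{1/2})\cap L^5_{\rm loc}(\mathbb R;L^5).$$
*On each compact time interval, it depends continuously on $u_0$ in the $\dot H^{1/2}$ topology.*

*Moreover, there is an absolute constant $\eta>0$ with the following property. If $\tau>0$ is so small that $\|u\|_{L^8([0,\tau];L^4)}<\eta$, then for all $t,t'\ge\tau$,*
$$
\|u(t)\|_4^2+\|u(t)\|_6+\|u(t)-S(t-t')u(t')\|_{\dot H^1}\lesssim A^2\tau^{-1/4}, \tag{3}
$$
*where $A=1+\|\nabla u_0\|_{3/2}$.*

By (2), this contains the main theorem of [6]. It also gives a uniform $\dot H^1$ bound on $u$ minus a free wave, as [6] does. The larger space and the explicit bound are by-products. The main contribution is the shorter proof.

As in [6], we subtract a free wave generated by the data and by the nonlinearity at early times, and apply Gronwall's inequality to a modified energy. There are two simplifications.

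1. In [6] the wave is subtracted from $u$. Showing that it is Lipschitz and that the remainder has finite energy takes four lemmas, three of which use bilinear Strichartz estimates. We instead subtract a vector-valued free wave $V$ from $\nabla u$, and **we do not require $V$ to be a gradient**. We can therefore build $V$ by pointwise truncation, and both properties follow from one elementary bound, estimate (7) below.

2. The modified energy in [6] has four correction terms, and its derivative has five terms to estimate. Ours is $\frac12\|\nabla u-V\|_2^2+\frac14\|u\|_4^4$. Its derivative is a single term, bounded by Hölder's inequality.

The ingredients have precedents. Splitting rough data into an $L^2$ part and a better-behaved part goes back to Calderón [1] for Navier–Stokes, and was used for NLS by Vargas–Vega [14]. Non-admissible Strichartz estimates like those in Step 1 appear in [3, 5, 8]. Short-time bounds on $\nabla u$ for Besov data appear in [7, §4]. When $V$ is a gradient, our functional is essentially Dodson's, written in closed form. Similar functionals are used for random data [10].

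## 2. Standard facts

We use the Sobolev, Hardy–Littlewood–Sobolev and Marcinkiewicz theorems [12], together with three classical facts about the Schrödinger equation.

**(A) Linear estimates** [2]. The group $S(t)$ is unitary on $L^2$, and
$$
\|S(t)g\|_\infty\lesssim|t|^{-3/2}\|g\|_1,\qquad
\|S(t)g\|_4\lesssim|t|^{-3/4}\|g\|_{4/3},\qquad
\|S(t)g\|_{L^{8/3}(\mathbb R;L^4)}\lesssim\|g\|_2 .
$$
These apply componentwise to $\mathbb C^3$-valued functions.

**(B) Smooth solutions** [2]. If $u_0\in\bigcap_kH^k$, then (1) has a global solution in $\bigcap_kC^1(\mathbb R;H^k)$. It conserves $\|u\|_2$ and the energy
$$E(u)=\tfrac12\|\nabla u\|_2^2+\tfrac14\|u\|_4^4.$$
We call such solutions *smooth*.

**(C) Local theory** ([4]; see also [9, §2]). Each $u_0\in\dot H^{1/2}$ has a unique maximal solution $u\in C(I;\dot H^{1/2})\cap L^5_{\rm loc}(I;L^5)$, where $I=(T_-,T_+)$. If $T_+<\infty$, then $\|u\|_{L^5([0,T_+)\times\mathbb R^3)}=\infty$. If $u_{0,n}\to u_0$ in $\dot H^{1/2}$ and $J\subset I$ is a compact interval, then the corresponding solutions exist on $J$ for large $n$ and converge to $u$ in $C(J;\dot H^{1/2})\cap L^5(J\times\mathbb R^3)$.

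## 3. The a priori estimate

**Proposition.** *There is an absolute constant $\eta\in(0,1)$ with the following property. Let $u$ be a smooth solution, and let $A\ge1$ and $\tau>0$ satisfy*
$$
\|\nabla u(0)\|_{3/2}\le A,\qquad \|u\|_{L^8([0,\tau];L^4)}\le\eta .
$$
*Then (3) holds for all $t,t'\ge\tau$.*

**Proof.** Replacing $u$ by $\tau^{1/2}u(\tau t,\tau^{1/2}x)$, we may assume $\tau=1$. Put
$$
f=\nabla u(0),\qquad h=\nabla(|u|^2u),\qquad a(t)=\|h(t)\|_{4/3}.
$$
The product rule and Duhamel's formula give
$$
|h|\le3|u|^2|\nabla u|, \tag{4}
$$
$$
\nabla u(t)=S(t)f-i\int_0^tS(t-s)h(s)\,ds. \tag{5}
$$

### Step 1. The function $a$ is integrable on $[0,1]$

Consider the sublinear map that sends $g$ to the function $t\mapsto\|S(t)g\|_4$. By (A), it has weak type $(\frac43,\frac43)$ and strong type $(2,\frac83)$. Since
$$\left(\tfrac23,\tfrac58\right)=\tfrac23\left(\tfrac34,\tfrac34\right)+\tfrac13\left(\tfrac12,\tfrac38\right),$$
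the Marcinkiewicz theorem gives
$$
\|S(t)g\|_{L^{8/5}(\mathbb R;L^4)}\lesssim\|g\|_{3/2}. \tag{6}
$$

Let $X=\|\nabla u\|_{L^{8/5}([0,1];L^4)}$, which is finite because $u$ is smooth. By (4) and Hölder's inequality,
$$\|a\|_{L^{8/7}(0,1)}\le3\eta^2X.$$
By Hardy–Littlewood–Sobolev, convolution with $|t|^{-3/4}$ maps $L^{8/7}(\mathbb R)$ to $L^{8/5}(\mathbb R)$. Hence (5), (6) and (A) give
$$
X\lesssim A+\Big\|\int_0^t(t-s)^{-3/4}a(s)\,ds\Big\|_{L^{8/5}(0,1)}\lesssim A+\eta^2X.
$$
Fix $\eta$ small enough to absorb the last term. Then $X\lesssim A$, and so
$$
\int_0^1a(s)\,ds\lesssim A. \tag{7}
$$

We now choose a starting time for the energy argument. By Fubini's theorem and (7),
$$
\int_0^1\Big(\|u(t)\|_4^8+\frac1A\int_0^t\frac{a(s)}{(t-s)^{1/2}}\,ds\Big)dt\lesssim1.
$$
So there is $t_0\in[\frac14,\frac12]$ such that
$$
\|u(t_0)\|_4\lesssim1,\qquad \int_0^{t_0}\frac{a(s)}{(t_0-s)^{1/2}}\,ds\lesssim A. \tag{8}
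$$

### Step 2. Splitting the gradient

Let $g\in L^p$ with $\frac43\le p\le2$. Cut $g$ at the height $\lambda=A^3\|g\|_p$:
$$
g^\sharp=g\,\mathbf 1_{\{|g|>\lambda\}},\qquad g^\flat=g-g^\sharp .
$$
For nonzero $g$ we have $|g^\sharp|^r\le\lambda^{r-p}|g|^p$ when $1\le r\le p$, and $|g^\flat|^2\le\lambda^{2-p}|g|^p$. Integrating, and using $A^{3-3p/r}\le A^{3-4/r}$ for $r=1,\frac43,2$, we get
$$
\|g^\sharp\|_1\le A^{-1}\|g\|_p,\qquad
\|g^\sharp\|_{4/3}\le\|g\|_p,\qquad
\|g^\flat\|_2\le A\|g\|_p. \tag{9}
$$

Apply this splitting to $f$ with $p=\frac32$, and to each $h(s)$ with $p=\frac43$. Define
$$
V(t)=S(t)f^\sharp-i\int_0^{t_0}S(t-s)h(s)^\sharp\,ds,\qquad W=\nabla u-V.
$$
Then $V(t)=S(t)V(0)$ is a free wave. Also $V(0)\in L^2$, because $u$ is smooth and $|g^\sharp|\le|g|$. The size of $\|V(0)\|_2$ will play no role.

By (5), $W(t_0)$ contains only the small parts:
$$W(t_0)=S(t_0)f^\flat-i\int_0^{t_0}S(t_0-s)h(s)^\flat\,ds.$$
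Unitarity, (9) and (7) therefore give
$$
\|W(t_0)\|_2\le A^2+A\int_0^{t_0}a(s)\,ds\lesssim A^2. \tag{10}
$$

For $t>t_0$, (A) and (9) give
$$
\|V(t)\|_\infty\lesssim t^{-3/2}+\frac1A\int_0^{t_0}\frac{a(s)\,ds}{(t-s)^{3/2}},
\qquad
\|V(t)\|_4\lesssim At^{-3/4}+\int_0^{t_0}\frac{a(s)\,ds}{(t-s)^{3/4}}. \tag{11}
$$
For $0\le s<t_0$,
$$
\|(t-s)^{-3/2}\|_{L^1_t(t_0,\infty)}=2(t_0-s)^{-1/2},\qquad
\|(t-s)^{-3/4}\|_{L^2_t(t_0,\infty)}=\sqrt2\,(t_0-s)^{-1/4}.
$$
Both are at most $2(t_0-s)^{-1/2}$. Since $t_0\ge\frac14$, Minkowski's inequality and (8) yield
$$
\int_{t_0}^\infty\|V(t)\|_\infty\,dt\lesssim1,\qquad
\int_{t_0}^\infty\|V(t)\|_4^2\,dt\lesssim A^2. \tag{12}
$$

### Step 3. The energy

Let
$$\mathcal E(t)=\tfrac12\|W(t)\|_2^2+\tfrac14\|u(t)\|_4^4.$$
Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mathbb R^3;\mathbb C^3)$. Expanding the square,
$$
\mathcal E(t)=E(u)+\tfrac12\|V(0)\|_2^2-\operatorname{Re}\big\langle S(-t)\nabla u(t),V(0)\big\rangle .
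$$
The first two terms are constant. By (5), $\mathcal E$ is therefore $C^1$, with
$$\mathcal E'(t)=\operatorname{Re}\langle ih(t),V(t)\rangle.$$
By (4) and Hölder's inequality,
$$
|\mathcal E'|\le3\int|u|^2\big(|W|+|V|\big)|V|\,dx
\le3\|u\|_4^2\Big(\|W\|_2\|V\|_\infty+\|V\|_4^2\Big).
$$
Thus $y=(1+\mathcal E)^{1/2}$ satisfies
$$y'\lesssim\|V\|_\infty\,y+\|V\|_4^2 .$$
By (8) and (10), $y(t_0)\lesssim A^2$. Gronwall's inequality and (12) now give
$$
\|W(t)\|_2+\|u(t)\|_4^2\lesssim A^2\qquad\text{for all }t\ge t_0. \tag{13}
$$

It remains to read off (3) for $t,t'\ge1$. The first term is bounded by (13). So is the third, because $V$ is a free wave and hence
$$
\nabla\big(u(t)-S(t-t')u(t')\big)=W(t)-S(t-t')W(t').
$$
For the second term, (11), (7) and $t_0\le\frac12$ show that $\|V(t)\|_4\lesssim A$ when $t\ge1$. Apply the Sobolev inequality $\|g\|_{3/2}\lesssim\|\nabla g\|_1$ to $g=|u(t)|^4$:
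$$
\|u\|_6^4\lesssim\int|u|^3\big(|W|+|V|\big)dx
\le\|u\|_6^3\|W\|_2+\|u\|_4^3\|V\|_4
\lesssim A^2\|u\|_6^3+A^4 .
$$
Hence $\|u(t)\|_6\lesssim A^2$. ∎

## 4. Proof of the Theorem

By (2), $u_0\in\dot H^{1/2}$. Let $u$ be the maximal solution given by (C).

Fix $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near the origin, and define
$$
\widehat{u_{0,n}}(\xi)=\big(\chi(\xi/n)-\chi(n\xi)\big)\widehat{u_0}(\xi).
$$
Then $u_{0,n}\in\bigcap_kH^k$, and $u_{0,n}\to u_0$ in $\dot H^{1/2}$. The convolution kernels of these multipliers are bounded in $L^1$, so $\|\nabla u_{0,n}\|_{3/2}\lesssim A$. Let $u_n$ be the corresponding smooth solutions.

By Cauchy–Schwarz and (2),
$$
\|g\|_4^8\le\|g\|_3^3\|g\|_5^5\lesssim\|g\|_{\dot H^{1/2}}^3\|g\|_5^5 .
$$
Together with (C), this shows that for every $T<T_+$ we have $u\in L^8([0,T];L^4)$ and $u_n\to u$ in that space.

Let $\tau\in(0,T_+)$ be any time with $\|u\|_{L^8([0,\tau];L^4)}<\eta$. Every sufficiently small $\tau$ qualifies. For large $n$, the Proposition applies to $u_n$, with $A$ replaced by a fixed multiple of itself. For each $t\in[0,T_+)$ we have $u_n(t)\to u(t)$ in $\dot H^{1/2}$, and the norms in (3) are lower semicontinuous under this convergence. So $u$ satisfies (3) for $t,t'\in[\tau,T_+)$.

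In particular, $u(t)$ is bounded in $L^4\cap L^6\subset L^5$ on $[\tau,T_+)$. If $T_+$ were finite, $u$ would lie in $L^5([0,T_+)\times\mathbb R^3)$, contradicting (C). Hence $T_+=\infty$.

The same argument applied to $\overline{u(-t)}$ gives $T_-=-\infty$. Uniqueness and continuous dependence are part of (C). ∎

## 5. Two complements

Neither statement in this section is needed for the Theorem.

**Other exponents.** *If $u_0\in\dot H^{1/2}$ and $\nabla u_0\in L^p$ for some $p\in(\frac43,2]$, then the Theorem holds with $A=1+\tau^{1-\frac3{2p}}\|\nabla u_0\|_p$.*

*Proof.* The power of $\tau$ comes from rescaling to $\tau=1$. Define $m\in(\frac43,\frac83]$ by $\frac2m=\frac3p-\frac34$. The proof of (6), or (A) itself when $p=2$, gives
$$\|S(t)g\|_{L^m(\mathbb R;L^4)}\lesssim\|g\|_p.$$
In Step 1, replace $\frac85$ by $m$ and $\frac87$ by $(\frac1m+\frac14)^{-1}$, which is greater than $1$. This gives (7) again. In Step 2, split $f$ with exponent $p$. The rest is unchanged. ∎

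**Scattering for finite mass.** *If $u_0\in\dot W^{1,3/2}\cap L^2$, then $u$ scatters in $\dot H^{1/2}$ in both time directions. In particular, this holds for all data in the inhomogeneous space $W^{11/7,7/6}$.*

*Proof.* Mass conservation for $u_n$ gives $\|u(t)\|_2\lesssim\|u_0\|_2$ in the limit. With (3), this shows that $u(t)-S(t-\tau)u(\tau)$ is bounded in $L^2\cap\dot H^1\subset\dot H^{1/2}$ for $t\ge\tau$. Treating negative times in the same way, we get
$$\sup_{t\in\mathbb R}\|u(t)\|_{\dot H^{1/2}}<\infty.$$
Every solution with this property scatters, by [9, Theorem 1.1]. ∎

As in [6], we make no claim about scattering for general data of infinite mass.
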